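# Outer Billiards on Generic Polygons

Claude

*Autonomous unpublished manuscript*

## Preface

Schwartz [S2] proved that outer billiards has unbounded orbits on every irrational kite. Behind that work stands the question of how unstable a *typical* polygon is. Schwartz has conjectured that almost every convex polygon has an unbounded orbit. See [S5].

**This paper does not prove that conjecture.** It proves a finite-time instability theorem for generic polygons with any number $n\ge4$ of sides. In $R^2$ steps, an orbit at distance $R$ from a polygon drifts radially by at most $O(R)$. We show that the Baire generic $n$-gon attains this bound, at arbitrarily large $R$, up to a factor that grows as slowly as one likes. We also give a lower bound for every irrational quadrilateral other than a trapezoid, and the exact order of growth for every irrational kite. No proof uses a computer.

## 1. Introduction

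### 1.1 History of the Problem

Let $P$ be a convex polygon. The *outer billiards map* $T$ sends a point $z$ outside $P$ to $2v-z$, where $v$ is the vertex such that $P$ lies to the right of the ray from $z$ through $v$. All iterates are defined off a countable union of lines. The Moser–Neumann question asks whether orbits can be unbounded. The following results are closest to ours.

- Vivaldi–Shaidenko [VS], Kołodziej [Ko] and Gutkin–Simányi [GS] proved boundedness for *quasirational* polygons, a class containing the rational and the regular polygons. Here each orbit stays in an annulus of uniformly bounded width.
- Genin [G] proved boundedness for trapezoids.
- Schwartz found unbounded orbits for the Penrose kite [S1] and then for all irrational kites [S2]. By his Comet Theorem, an excursion of an unbounded special orbit to distance $r$ takes between $cr^2$ and $Cr^3$ steps. In [S4] he analyzed all orbits for the Penrose kite.
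- Dolgopyat and Fayad [DF] found an open set of orbits around the half disk that escape at the rate $\sqrt k$, where $k$ is the number of steps.
- Sorrentino [So] found escaping orbits for generic centrally symmetric, strictly convex $C^1$ tables.

The polygonal instability results in this list rely on the special structure of kites.

### 1.2 The Basic Results

Following [S3], call $P$ *nice* if no two sides are parallel. Far away, the orbits of $T^2$ approximately follow the level curves of the norm
$$|z|_P=\max\{2\det(z,a-b)\ :\ a,b \text{ vertices of } P\}.$$
We measure the motion across these curves by the *drift function*
$$X(R)=\sup\Big\{\big|\,|T^kz|_P-|z|_P\big|\ :\ R<|z|_P<4R,\quad 0\le k\le R^2\Big\}.$$
Only well-defined orbit segments are allowed. For a quasirational polygon, $X$ is bounded. For every nice polygon, $X(R)=O(R)$ by Lemma 2.2.

**Theorem 1.1 (Generic Drift).** *Let $n\ge4$, and let $\varphi$ be any positive function tending to $\infty$. For a residual set of convex $n$-gons, there are arbitrarily large $R$ with*
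$$X(R)>R/\varphi(R).$$
*In particular, the generic convex $n$-gon satisfies $\limsup_{R\to\infty}\log X(R)/\log R=1$.*

A quadrilateral is *irrational* if it is not affinely equivalent to one with rational vertices.

**Theorem 1.2 (Quadrilaterals).** *Every nice irrational quadrilateral satisfies*
$$\limsup_{R\to\infty} X(R)/\log R>0 .$$

Let $K(A)$ be the kite with vertices $(-1,0)$, $(0,\pm1)$, $(A,0)$, where $0<A<1$.

**Theorem 1.3 (Speed).** *Let $A$ be irrational. Then $K(A)$ satisfies $X(R)\ge cR$ for all large $R$. Moreover, there is a bounded set $Z$ of points with well-defined orbits such that*
$$c\sqrt k\le \sup_{z\in Z}|T^kz|\le C\sqrt k$$
*for all large $k$. The positive constants $c,C$ depend only on $A$.*

**Remarks:**

(i) The starting points in Theorems 1.1 and 1.2 recede as $R$ grows. We do not know how to join the resulting orbit segments into one orbit. This is where we fall short of unboundedness.

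(ii) In Theorem 1.3 the starting point stays bounded but depends on $k$. These orbits lie near $\mathbf R\times2\mathbf Z$, so they are not the special orbits of [S2].

### 1.3 The Drift Theorem

Fix a side of a nice $n$-gon. Let $L$ be the line containing it, and let $w$ be the vertex farthest from $L$. The *height* is the affine function $\alpha$ with $\alpha|_L=0$ and $\alpha(w)=1$. Call a vertex *free* if it is neither $w$ nor an endpoint of the side. There are $n-3$ free vertices $v$, with heights $\alpha_v\in(0,1)$.

In §2.3 we attach a nonzero number $\kappa_v$ to each free vertex. It depends continuously on $P$. For an integer $q$, write $q\alpha_v=p_v+\epsilon_v$, where $p_v$ is a nearest integer, and set
$$\eta_q=\max_v|\epsilon_v|,\qquad s_q=\sum_v\kappa_v\epsilon_v .$$

**Theorem 1.4 (Drift).** *There is $c>0$ with the following property. If $q\geq1$, $\eta_q\le c$ and $s_q\ne0$, then*
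$$X(R)+1\ \ge\ \frac{c}{q\,\eta_q}\qquad\text{for all } R\ge \frac1{|s_q|}.$$
*The constant can be chosen locally uniformly near any nice polygon whose free vertices have distinct heights.*

Here is the idea. In one turn around $P$, an orbit receives two radial kicks from each side. The two kicks from our chosen side cancel on average over all orbits. However, the $q$th harmonic of the height is nearly conserved for about $1/\eta_q$ turns. When we weight orbits by this harmonic, the cancellation fails by an amount of order $1/q$ per turn.

Testing a cocycle against almost invariant characters is a classical method for circle rotations. Compare Petersen [P]. We apply it here without knowing anything about the long-term behavior of individual orbits.

### 1.4 Organization of the Paper

In §2 we put coordinates on the return map. In §3 we prove the Correlation Lemma, our main estimate. In §4 we deduce Theorems 1.4, 1.1 and 1.2. In §5 we prove Theorem 1.3 by a separate symmetry argument.

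We write $e(x)=\exp(2\pi ix)$, and $\|x\|$ is the distance from $x$ to $\mathbf Z$. The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $P$ and may change from line to line.

## 2. The Return Map

### 2.1 The Strips

We recall the standard description of $T^2$ far from a nice $n$-gon. See [GS] and [S3, §§2.1–2.2].

Each side determines a strip. One boundary line contains the side, and the center line contains the vertex farthest from that side. Outside a large disk, the strips form $2n$ disjoint half strips $\Sigma_j$, with $j\in\mathbf Z/2n$. We list them in the order in which $T^2$-orbits visit them, so that $\Sigma_j$ and $\Sigma_{j+n}$ belong to the same strip. There are vectors
$$V_j=2(a_j-b_j),\qquad a_{j+n}=b_j,\qquad b_{j+n}=a_j,$$
with the following properties.

- The vertices $a_j,b_j$ are the contact points of the two support lines of $P$ parallel to any direction strictly between the directions of $\Sigma_j$ and $\Sigma_{j+1}$.
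- The vector $V_j$ points from one boundary line of $\Sigma_j$ to the other, and likewise for $\Sigma_{j+1}$.
- Starting from a far point of $\Sigma_j$, the map $T^2$ adds $V_j$ repeatedly until the point lands in $\Sigma_{j+1}$.
- The vector $u_j=V_{j-1}-V_j$ points outward along $\Sigma_j$.

Let $\Psi$ be the first return map of $T^2$ to $\Sigma_0$. For a far point $z_0\in\Sigma_0$, write
$$z_{j+1}=z_j+m_jV_j\in\Sigma_{j+1},\qquad z_{2n}=\Psi(z_0).$$
We call this portion of the orbit a *turn*. Each map $z_0\mapsto z_j$ is an injective piecewise translation, so it preserves area.

### 2.2 The Radial Coordinate

Let $\omega=\pm\det$, with the sign chosen so that $W_j=\omega(u_j,V_j)>0$. Let $w_j$ be the vertex on the center line of the $j$th strip. Define
$$h_j(z)=\omega(z,V_j),\qquad \rho_j(z)=\omega(u_j,z-w_j)/W_j .$$
Then $(t,\rho)=(h_j,\rho_j)$ are affine coordinates on $\Sigma_j$, with $|\rho|<1/2$ and
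$$\partial z/\partial t=u_j/W_j,\qquad \partial z/\partial\rho=V_j. \tag{1}$$
The area element is $dt\,d\rho$. Note that $\rho_{j+n}=-\rho_j$ and $W_{j+n}=W_j$. Put $h=h_0$ and $\Delta=h\circ\Psi-h$.

**Lemma 2.1.** *We have*
$$\Delta(z_0)=\sum_{j=1}^{2n}W_j\,\rho_j(z_j). \tag{2}$$
*Also $h_j(z_j)=h(z_0)+O(1)$ and $m_j=\tau_jh(z_0)+O(1)$, for constants $\tau_j=\tau_{j+n}>0$.*

**Proof:** The function $h_j$ is unchanged by adding $V_j$, and
$$h_j(z)-h_{j-1}(z)=\omega(u_j,z)=W_j\rho_j(z)+\omega(u_j,w_j).$$
This is bounded on $\Sigma_j$, which gives the estimate for $h_j(z_j)$. The constant terms for $j$ and $j+n$ cancel, which gives Equation 2.

By Equation 1, $z_j=h(z_0)u_j/W_j+O(1)$. The functional $h_j$ equals $1$ at both $u_j/W_j$ and $u_{j+1}/W_{j+1}$. Hence
$$u_{j+1}/W_{j+1}-u_j/W_j=\tau_jV_j$$
for some $\tau_j>0$, and the estimate for $m_j$ follows. ♠

**Lemma 2.2.** *During a turn starting at $z_0$, the norm $|\cdot|_P$ equals $h(z_0)+O(1)$. Moreover,*
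$$|T^kz|\le C(1+|z|+\sqrt k)$$
*whenever $T^kz$ is defined. In particular, $X(R)=O(R)$.*

**Proof:** The points $u_j/W_j$ have norm $1$. So does the segment between consecutive ones, by convexity and because $h_j=1$ on it. The $T^2$-orbit stays within $O(1)$ of these segments dilated by $h(z_0)$, and $|Tz|_P=|z|_P+O(1)$. This proves the first statement.

A turn takes at least $ch$ steps and changes $h^2$ by $O(h)$. Sum this estimate over the turns since the last visit to a fixed large disk, or since the start if there is no such visit. This proves the second statement. ♠

### 2.3 The Height Coordinate

We label the half strips so that $\Sigma_0$ belongs to our chosen side and $\rho_0=(\alpha-1)/2$. Let
$$y:\mathbf R^2\to\mathbf R/\mathbf Z,\qquad y=\rho_0 \bmod 1.$$
Adding $V_i$ changes $y$ by $\alpha(a_i)-\alpha(b_i)$. Only free vertices contribute modulo $1$. For a free vertex $v$ and $1\le j\le 2n$, define
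$$\kappa_{j,v}=\sum_{i=0}^{j-1}\tau_i\big(\mathbf 1_{a_i=v}-\mathbf 1_{b_i=v}\big),\qquad
\Theta_j(t)=\sum_v\lfloor\kappa_{j,v}t\rfloor\,\alpha_v .$$
Lemma 2.1 gives
$$y(z_0)=y(z_j)-\Theta_j\big(h_j(z_j)\big)+\lambda\cdot\alpha . \tag{3}$$
Here $\lambda\cdot\alpha=\sum_v\lambda_v\alpha_v$. The integer vector $\lambda$ depends on $z_0$ and $j$, but it belongs to a fixed finite set. Put $\kappa_v=\kappa_{n,v}$.

**Lemma 2.3.** *We have $\Theta_{2n}=0$, and $\kappa_v\ne0$ for every free vertex $v$.*

**Proof:** In $\kappa_{2n,v}$, the terms $i$ and $i+n$ cancel.

The boundary of $P$ consists of the chosen side and two arcs ending at $w$. As $i$ runs from $0$ to $n-1$, the two support lines make a half rotation, starting and ending parallel to $L$. So $a_i$ runs along one arc and $b_i$ along the other, and every free vertex is visited. Thus the sum defining $\kappa_v$ has a nonzero term, and all its nonzero terms have the same sign. ♠

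## 3. The Correlation Lemma

### 3.1 The Main Result

For a trigonometric polynomial $g(x)=\sum_q\hat g(q)e(qx)$ on $\mathbf R/\mathbf Z$, define
$$D(g)=\max_v\int_0^1|g(x+\alpha_v)-g(x)|\,dx,\qquad M(g)=\sum_q|\hat g(q)| .$$
Then $|g|\le M(g)$. Also define
$$J(q)=\int_{2R}^{3R}e\big(-q\,\Theta_n(t)\big)\,dt .$$

**Lemma 3.1 (Correlation).** *For all large $R$ and all trigonometric polynomials $g$,*
$$\left|\int_{-1/2}^{1/2}\rho\,g(\rho)\,d\rho\right|\le
C\big(X(R)+1\big)\Big(D(g)+\frac{M(g)}R\Big)+\frac1R\sum_{q\ne0}\frac{|\hat g(q)\,J(q)|}{2\pi|q|}.$$
*The constants are locally uniform near any nice polygon whose free vertices have distinct heights.*

Let $B=\{z\in\Sigma_0: 2R\le h(z)\le3R\}$, a set of area $R$. We will estimate
$$I=\int_B\Delta(z)\,g(y(z))\,dz$$
in two ways. We use two elementary facts:
$$\int_0^1|g(x+\lambda\cdot\alpha)-g(x)|\,dx\le D(g)\sum_v|\lambda_v|,\qquad
|\hat g(q)|\,\eta_q\le D(g). \tag{4}$$
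The first is the triangle inequality. The second follows by taking the $q$th Fourier coefficient of $g(x+\alpha_v)-g(x)$.

### 3.2 The Upper Bound

**Lemma 3.2.** $\ |I|\le C\,(X(R)+1)\,(R\,D(g)+M(g))$.

**Proof:** Put $E=X(R)+1$ and $m=\lfloor c_0R\rfloor$. By Lemma 2.1 we can fix $c_0>0$ so small that the first $m$ turns of a point of $B$ stay in the range $R\le h\le4R$ and take at most $R^2$ steps of $T$. For $0\le k\le m$ and almost every $z\in B$, set
$$d_k=h(\Psi^kz)-h(z),\qquad g_k=g(y(\Psi^kz)).$$
By Lemma 2.2 and the definition of $X$, we have $|d_k|\le CE$.

It follows that $\Psi^k(B)\setminus B$ has area $O(E)$. The sets $\Psi^k(B)$ and $B$ have equal area, so their symmetric difference also has area $O(E)$. Since $\Delta$ is bounded,
$$\int_B(d_{k+1}-d_k)\,g_k=\int_{\Psi^k(B)}\Delta\cdot g(y)=I+O(E\,M(g)). \tag{5}$$

By Equation 3 and Lemma 2.3, the map $\Psi$ changes $y$ by one of finitely many numbers $\lambda\cdot\alpha$. On $\Sigma_0$ we have $y=\rho$. We sum over the possible $\lambda$, enlarge $\Psi^{k-1}(B)$ to the box $R\le h\le 4R$, and apply Equation 4. This gives
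$$\int_B|g_k-g_{k-1}|\le CR\,D(g). \tag{6}$$

Summation by parts gives
$$\sum_{k=0}^{m-1}(d_{k+1}-d_k)g_k=d_mg_{m-1}-\sum_{k=1}^{m-1}d_k(g_k-g_{k-1}).$$
Integrating over $B$ and using Equations 5 and 6, we get
$$m|I|\le CE\big(mM(g)+RM(g)+mR\,D(g)\big).$$
Now divide by $m$. ♠

### 3.3 The Individual Strips

Using the coordinates $(t,\rho)$ on $\Sigma_j$, define
$$I_j=\int_{2R}^{3R}\int_{-1/2}^{1/2}\rho\;g\big(y-\Theta_j(t)\big)\,d\rho\,dt .$$

**Lemma 3.3.** $\ I=\sum_{j=1}^{2n}W_jI_j+O(R\,D(g)+M(g))$.

**Proof:** By Equation 2,
$$I=\sum_jW_j\int_B\rho_j(z_j)\,g(y(z_0))\,dz_0 .$$
In the $j$th integral we change variables from $z_0$ to $z_j$. The new domain has area $R$ and lies in the box $2R-C\le t\le3R+C$.

We first replace $y(z_0)$ by $y(z_j)-\Theta_j(t)$. By Equation 3, the error is at most a finite sum of integrals of the form
$$\int\big|g(y-\Theta_j(t)+\lambda\cdot\alpha)-g(y-\Theta_j(t))\big|,$$
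taken over this box. Cut the box into $O(R)$ parallelograms of bounded diameter on which $\Theta_j$ is constant. On each one, $y$ pushes area forward to a measure of bounded density on $\mathbf R/\mathbf Z$. By Equation 4, the error is $O(R\,D(g))$.

Finally, we replace the domain by the box $2R\le t\le3R$. The two sets differ in area $O(1)$, so this costs $O(M(g))$. ♠

**Lemma 3.4.** *If $j\ne n,2n$, then $I_j=O(R\,D(g)+M(g))$.*

**Proof:** On $\Sigma_j$ we have $y=\beta t+\gamma\rho+{\rm const}$. Here $\beta\ne0$, because $\Sigma_j$ is not parallel to $L$, and $\gamma=\alpha(a_j)-\alpha(b_j)$. Expanding $g$ gives
$$|I_j|\le\sum_{q\neq0}|\hat g(q)|\,
\left|\int_{-1/2}^{1/2}\rho\,e(q\gamma\rho)\,d\rho\right|\,
\left|\int_{2R}^{3R}e(q\beta t)\,e(-q\Theta_j(t))\,dt\right| .$$
The first integral vanishes if $\gamma=0$, and otherwise it is $O(1/|q|)$. This bound is locally uniform when the free heights are distinct, because then $\gamma$ either stays away from $0$ or vanishes identically near $P$.

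The step function $e(-q\Theta_j(t))$ has $O(R)$ jumps on $[2R,3R]$, each of size $O(\eta_q)$. Integration by parts bounds the second integral by $C(1+R\eta_q)/|q|$. By Equation 4,
$$|I_j|\le C\sum_{q\ne0}\frac{|\hat g(q)|+R\,D(g)}{q^2},$$
as desired. ♠

### 3.4 The End of the Proof

On $\Sigma_{2n}=\Sigma_0$ we have $y=\rho$ and $\Theta_{2n}=0$. Hence
$$I_{2n}=R\int_{-1/2}^{1/2}\rho\,g(\rho)\,d\rho .$$
On $\Sigma_n$ we have $y=-\rho$. For a nonzero integer $q$,
$$\left|\int_{-1/2}^{1/2}\rho\,e(q\rho)\,d\rho\right|=\frac1{2\pi|q|}. \tag{7}$$
Therefore
$$|I_n|\le\sum_{q\ne0}\frac{|\hat g(q)\,J(q)|}{2\pi|q|}.$$
Since $W_n=W_{2n}$, Lemmas 3.2, 3.3 and 3.4 give
$$|I_{2n}|\le|I_n|+C(X(R)+1)(R\,D(g)+M(g)).$$
Dividing by $R$ proves the Correlation Lemma. Apart from the bound discussed in Lemma 3.4, all constants come from the strip data, which vary continuously among nice polygons. This gives the uniformity. ♠

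## 4. Proofs of the Basic Results

### 4.1 Proof of the Drift Theorem

Take $g(x)=e(qx)$. Then $M(g)=1$ and $D(g)\le2\pi\eta_q$. We have
$$e(-q\Theta_n(t))=e\Big(-\sum_v\lfloor\kappa_vt\rfloor\epsilon_v\Big)=e(-s_qt)+O(\eta_q).$$
So, if $R\ge1/|s_q|$ and $\eta_q$ is small,
$$\frac{|J(q)|}R\le\frac1{\pi|s_q|R}+C\eta_q\le\frac12 .$$
Also $1/R\le|s_q|\le C\eta_q$, so $R$ is large. The Correlation Lemma and Equation 7 give
$$\frac1{2\pi q}\le C\,(X(R)+1)\,\eta_q+\frac1{4\pi q}.$$
Rearranging proves the theorem. ♠

### 4.2 Proof of the Generic Drift Theorem

The nice polygons form an open dense subset of the space of convex $n$-gons. Let $U_k$ be the set of nice $n$-gons for which $X(R)>R/\varphi(R)$ for some $R>k$. A well-defined finite orbit segment persists under small changes of the polygon, so $U_k$ is open. By Baire's theorem it suffices to show that $U_k$ is dense.

Any nonempty open set contains a nice polygon $P_0$ whose free heights, relative to some side, are rational and distinct. Let $q$ be a common denominator. Since $n\ge4$, there is a free vertex $v$. Move it so that $\alpha_v$ increases by a small $\delta>0$. For the new polygon,
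$$\eta_q=q\delta,\qquad s_q=\kappa_v\,q\delta .$$
By Lemma 2.3, $\kappa_v$ tends to a nonzero limit as $\delta\to0$. Put $R=1/|s_q|$. For small $\delta$, the Drift Theorem gives
$$X(R)+1\ \ge\ cR/q,$$
with $c$ independent of $\delta$. As $\delta\to0$, the integer $q$ stays fixed while $R$ and $\varphi(R)$ tend to $\infty$. Hence the new polygon lies in $U_k$ once $\delta$ is small enough. ♠

### 4.3 Proof of Theorem 1.2

Normalize the vertices, in cyclic order, to be $(0,0)$, $(1,0)$, $(a,b)$, $(0,1)$. One of $a,b$ is irrational. Relative to the two sides on the coordinate axes, the unique free vertex has height $b^{\pm1}$ and $a^{\pm1}$ respectively. So we can choose a side whose free height is irrational. Call this height $\theta$. Then $\eta_q=\|q\theta\|$ and $|s_q|=|\kappa|\,\|q\theta\|$, with $\kappa\ne0$.

**Case 1:** Suppose that $\|q\theta\|<q^{-3}$ for infinitely many $q\ge1$. With $R=1/|s_q|$, the Drift Theorem gives $X(R)+1\ge cR^{2/3}$. This is more than we need.

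**Case 2:** Otherwise $\|q\theta\|\ge cq^{-3}$ for all $q\ge1$. We use the following theorem of Hardy–Littlewood [HL] and Ostrowski [O]. For every irrational $\theta$, the sums of fractional parts
$$S_N=\sum_{k=1}^N\big(\{k\theta\}-\tfrac12\big)$$
satisfy $\limsup_{N\to\infty}|S_N|/\log N>0$.

Let $Q=N^4$, and let
$$F(x)=\frac1Q\Big(\frac{\sin\pi Qx}{\sin\pi x}\Big)^2$$
be the Fejér kernel. It is even and nonnegative, has integral $1$, and satisfies $F(x)\le1/(4Q\|x\|^2)$. Define
$$g(x)=\sum_{k=1}^NF\big(x-k\theta-\tfrac12\big).$$
The difference $g(x+\theta)-g(x)$ telescopes, so $D(g)\le2$. Also $M(g)\le2NQ$.

Let $\sigma$ be the $1$-periodic function with $\sigma(\rho)=\rho$ for $|\rho|<1/2$. Then $\sigma(k\theta+\frac12)=\{k\theta\}-\frac12$, and $\sigma$ is affine within distance $\|k\theta\|$ of this point. Since $F$ is even, convolution with $F$ changes this value by $O(1/(Q\|k\theta\|))=O(1/N)$. Hence
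$$\int_{-1/2}^{1/2}\rho\,g(\rho)\,d\rho=S_N+O(1).$$

In the present case $\Theta_n(t)=\lfloor\kappa t\rfloor\theta$. Summing a geometric series gives
$$|J(q)|\le C/\|q\theta\|\le CQ^3,\qquad 0<|q|\le Q.$$
Thus $\sum_{q\neq0}|\hat g(q)J(q)|\le CN^{17}$. Taking $R=N^{17}$ in the Correlation Lemma gives
$$|S_N|\le C\big(X(N^{17})+1\big).$$
The theorem now follows from the lower bound on $|S_N|$. ♠

## 5. Proof of the Speed Theorem

### 5.1 One Turn

The four strips for $K(A)$ are as follows. See [S2, §§7.3 and 11.1].
$$\begin{aligned}
\Pi_1&:\ -1<x-y<3, & \Pi_2&:\ -2-A<x-Ay<A,\\
\Pi_4&:\ -1<x+y<3, & \Pi_3&:\ -2-A<x+Ay<A .
\end{aligned}$$
In this section $x,y$ are the Cartesian coordinates. A far $T^2$-orbit starting in the upper half of $\Pi_1$ moves by the vectors
$$(-2,2),\qquad(-2-2A,0),\qquad(-2,-2),\qquad(0,-4)$$
until it lands in $\Pi_2,\Pi_3,\Pi_4,\Pi_1$ respectively. It then repeats this with the opposite vectors. Let $\Psi$ be the resulting return map.

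Reflection in the $x$-axis, written $p\mapsto\bar p$, swaps $\Pi_1$ with $\Pi_4$ and $\Pi_2$ with $\Pi_3$. This is the time-reversing symmetry used in [S2]. We choose an orbit whose lower half mirrors its upper half, except for one extra step.

**Lemma 5.1.** *Let $A$ be irrational, and put $\zeta_N=(N,\,N+1-\delta)$. For each large odd $N$ there is $\delta_N>0$ such that $\Psi(\zeta_N)=\zeta_{N+2}$ whenever $0<\delta<\delta_N$.*

**Proof:** Let $p_1=(N,N+1)$. Choose positive integers $i,l,k$ so that
$$p_2=p_1+i(-2,2),\qquad p_3=p_2-l(2+2A,0),\qquad p_4=p_3-k(2,2)$$
lie in the closures of $\Pi_2,\Pi_3,\Pi_4$ respectively.

We claim that these points lie in the open strips. At $p_2$ and $p_3$, the numbers $x\pm Ay$ have the form $r+sA$, with $r$ odd and $s\in\mathbf Z$. Since $A$ is irrational, they cannot equal $A$ or $-2-A$. At $p_4$, the number $x+y$ is an integer minus $2lA$, so it is irrational. This proves the claim.

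Consequently $\bar p_4\in\Pi_1$, $\bar p_3\in\Pi_2$ and $\bar p_2\in\Pi_3$. The second coordinate of $p_4$ is even, so $\bar p_4-p_4$ is a multiple of $(0,-4)$. Also
$$\bar p_3-\bar p_4=k(2,-2),\qquad \bar p_2-\bar p_3=l(2+2A,0),\qquad \bar p_1-\bar p_2=i(2,2).$$
Thus, for small $\delta$, the orbit of $\zeta_N$ enters the successive strips at
$$p_2,\ p_3,\ p_4,\ \bar p_4,\ \bar p_3,\ \bar p_2,$$
each translated by $(0,-\delta)$.

After $i$ further steps it reaches $(N,-N-1-\delta)$. Here $x+y=-1-\delta$, so the orbit has not yet entered $\Pi_4$. One more step takes it to $(N+2,-N+1-\delta)\in\Pi_4$. Since $N$ is odd, $2N+2$ is divisible by $4$. So the final vertical leg ends at $(N+2,N+3-\delta)\in\Pi_1$. ♠

### 5.2 The End of the Proof

Fix a large odd $N$ and any $m$. Take $\delta$ smaller than all of $\delta_N,\delta_{N+2},\dots,\delta_{N+2m}$. Then
$$\Psi^j(\zeta_N)=\zeta_{N+2j},\qquad 0\le j\le m .$$
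By Lemmas 2.1 and 2.2, the $j$th turn stays at distance comparable to $N+2j$ and takes a number of steps comparable to $N+2j$.

Given a large $R$, choose $N$ with $R<|\zeta_N|_P<4R$, and take $m$ to be a small fixed multiple of $N$, rounded down. These $m$ turns take at most $R^2$ steps and increase the norm by at least $cR$. Hence $X(R)\ge cR$.

Now fix $N$. Let $Z$ be the set of points $\zeta_N$, with $0<\delta<1$, whose orbits are well defined. Orbits are undefined only on countably many lines parallel to the sides, and no side is vertical. So only countably many values of $\delta$ are excluded.

Given $k$, choose $\delta$ so small that the spiral lasts for at least $k$ steps. The first $j$ turns take a number of steps comparable to $j^2$, so $|T^k\zeta_N|\ge c\sqrt k$. Lemma 2.2 gives the upper bound. ♠

## 6. References

[DF] D. Dolgopyat and B. Fayad, *Unbounded orbits for semicircular outer billiard*, Ann. Henri Poincaré **10** (2009).

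[G] D. Genin, *Regular and Chaotic Dynamics of Outer Billiards*, Ph.D. thesis, Penn State (2005).

[GS] E. Gutkin and N. Simányi, *Dual polygonal billiards and necklace dynamics*, Comm. Math. Phys. **143** (1992).

[HL] G. H. Hardy and J. E. Littlewood, *Some problems of Diophantine approximation: the lattice-points of a right-angled triangle*, I, Proc. London Math. Soc. **20** (1922); II, Abh. Math. Sem. Hamburg **1** (1922).

[Ko] R. Kołodziej, *The antibilliard outside a polygon*, Bull. Polish Acad. Sci. Math. **37** (1989).

[O] A. Ostrowski, *Bemerkungen zur Theorie der Diophantischen Approximationen*, Abh. Math. Sem. Hamburg **1** (1922).

[P] K. Petersen, *On a series of cosecants related to a problem in ergodic theory*, Compositio Math. **26** (1973).

[S1] R. E. Schwartz, *Unbounded orbits for outer billiards*, J. Mod. Dyn. **1** (2007).

[S2] R. E. Schwartz, *Outer Billiards on Kites*, arXiv:0709.1229; Annals of Math. Studies **171** (2009). Section numbers refer to the arXiv text.

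[S3] R. E. Schwartz, *Outer billiards and the pinwheel map*, arXiv:1004.3025.

[S4] R. E. Schwartz, *Outer billiards on the Penrose kite: compactification and renormalization*, arXiv:1102.4635.

[S5] R. E. Schwartz, *Survey lecture on billiards*, Proc. ICM 2022, Vol. 4, 2392–2429.

[So] A. Sorrentino, *Unbounded orbits in $C^1$-generic centrally symmetric strictly convex outer billiards*, arXiv:2610.06418.

[VS] F. Vivaldi and A. Shaidenko, *Global stability of a class of discontinuous dual billiards*, Comm. Math. Phys. **110** (1987).
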